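# Dyonic NUT Charged Black Holes as Pairs of Reissner–Nordström Black Holes: Exact Phase Behaviour and a Quadruple Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the thermodynamics of the Lorentzian dyonic Taub-NUT-AdS black hole splits exactly into that of two Reissner–Nordström-AdS black holes, with radii $r_+\pm n$ and charges $Q_e\mp Q_m$. When the entropy is the Noether charge and the charges and NUT potential are fixed, the two decouple, and we obtain the phase diagram in closed form. It has two coexistence curves and up to three critical points. For an explicit open set of parameters the curves cross at a quadruple point, so four black holes coexist in four-dimensional Einstein–Maxwell theory without fine tuning. At fixed NUT parameter we find necessary and sufficient conditions for three extremal black holes and for three critical points. At fixed electrostatic and NUT potentials we prove that at most two black holes are locally stable.

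## I. Introduction

For many years the Misner strings of Taub-NUT spacetime were removed by making time periodic [1], which ties the NUT parameter $n$ to the temperature. After the strings were found to be transparent to geodesics [2], Hennigar, Kubizňák and Mann [3] kept them and obtained first laws in which $n$ varies freely. The entropy can then be either a quarter of the horizon area or the Noether charge of [4]. Ballon Bordo, Gray and Kubizňák [5] added electric and magnetic charge in the area description. They located the critical point of the purely electric ensemble perturbatively in $n$.

Abbasvandi, Tavakoli and Mann [6] developed the Noether charge description of the dyon and introduced ensembles in which its NUT potential $\psi$ is fixed. They observed that up to three extremal black holes can exist. By plotting the free energy for selected parameters they found many unusual structures, including fractured cusps, double swallowtails and zeroth order transitions.

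Later analytic work on the phase structure has kept $n$ fixed. Awad and Elkhateeb [7] and Tharwat et al. [8] treated the ensemble with fixed $n$ and fixed electrostatic potential, finding up to two critical points. More recently the first law has been extended to include rotation, higher curvature terms and scalar hair [9]. To our knowledge the fixed-$\psi$ ensembles have not been solved, nor have the critical points at fixed charges and fixed $n$ been classified.

Our aim is to treat these problems exactly. The main result is that the dyon is thermodynamically the average of two Reissner–Nordström-AdS (RN-AdS) black holes. At fixed charges and fixed $\psi$, each undergoes its own small/large transition [10], and a quadruple point appears where the two transitions meet. The black hole quadruple points of [11] require nonlinear electrodynamics or higher dimensions, together with a tuning of parameters besides pressure and temperature. The one found here requires none of these. Our solution also corrects some conclusions of [6].

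## II. The Dyonic Taub-NUT-AdS Black Hole

The metric and gauge potential are

$$ds^2=-f(dt+2n\cos\theta\,d\varphi)^2+\frac{dr^2}{f}+(r^2+n^2)d\Omega^2,$$

$$A=-\frac{er+g(r^2-n^2)}{r^2+n^2}\,(dt+2n\cos\theta\,d\varphi),$$

where

$$(r^2+n^2)f=r^2-2Mr-n^2+e^2+b^2+\frac{r^4+6n^2r^2-3n^4}{l^2}. \tag{1}$$

The asymptotic charges are $e$ and $b=-2gn$, and the limit $n\to0$ is taken at fixed $b$. From now on $r$ denotes the horizon radius $r_+$, which we take to be positive as in [5, 6]. We abbreviate

$$\tau=4\pi T,\qquad p=8\pi P=3/l^2 .$$

The right side of (1) is strictly convex in the radial coordinate, so a root with $T>0$ is automatically the outer horizon.

We take the following quantities from [5, 6]. The potentials and temperature are

$$\phi_e=\frac{er+nb}{r^2+n^2},\qquad \phi_m=\frac{br-ne}{r^2+n^2},\qquad \tau r=1+p(r^2+n^2)-\frac{e^2+b^2}{r^2+n^2}. \tag{2}$$

The area entropy is $S_+=\pi(r^2+n^2)$ and the volume is $V=\frac{4\pi}{3}(r^3+3n^2r)$. The first law reads

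$$dM=TdS_++\psi_+dN_++VdP+\phi_e\,dQ_e+\phi_m\,dQ_m,\qquad \psi_+=\frac1{8\pi n}.$$

The Misner charge $N_+$ depends on where the electromagnetic charges are measured. In Case 1 of [6], the electric charge is measured at infinity and the magnetic charge at the horizon:

$$Q_e=e,\qquad Q_m=b-2n\phi_e,\qquad N_+=-\frac{4\pi n^3}{r}\left[1+p(n^2-r^2)+Y\right], \tag{3}$$

$$Y=\frac{(r^2-n^2)(e^2-2ebr/n)-b^2(3r^2+n^2)}{(r^2+n^2)^2}.$$

In the Noether charge description, $TdS_++\psi_+dN_+$ is replaced by $TdS_{\mathcal N}+\psi\,dN$. In terms of $\mu=\psi_+N_+/n$,

$$N=\tau n,\qquad \psi=\mu/\tau,\qquad S_{\mathcal N}=S_++4\pi\psi n. \tag{4}$$

Our $N$ and $\psi$ are the $N_{\mathcal N}$ and $\psi_{\mathcal N}$ of [6].

## III. Case 1: The Splitting

It is convenient to use the potentials as variables. Inverting (2) gives $e=r\phi_e-n\phi_m$ and $b=r\phi_m+n\phi_e$. Therefore

$$Q_e=r\phi_e-n\phi_m,\qquad Q_m=r\phi_m-n\phi_e, \tag{5}$$

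$$\tau r=1+p(r^2+n^2)-\phi_e^2-\phi_m^2. \tag{6}$$

The same substitution gives $Y=-\phi_e^2-\phi_m^2-2r\phi_e\phi_m/n$. Using (6) in (3), and in the horizon condition $f=0$, we obtain

$$\mu=prn-\tfrac12\tau n+\phi_e\phi_m, \tag{7}$$

$$2M=r(1+\phi_e^2+\phi_m^2)+\tfrac13pr^3+3pn^2r-\tau n^2. \tag{8}$$

Now define two sectors, $i=1,2$, by

$$x_{1,2}=r\pm n,\qquad q_{1,2}=Q_e\mp Q_m,\qquad \phi_{1,2}=\phi_e\mp\phi_m,\qquad \psi_{1,2}=\pm\psi. \tag{9}$$

Equations (5) become $q_i=x_i\phi_i$. Setting $h_i=1+px_i^2-\phi_i^2$, we can write (6) and (7) as

$$h_1+h_2=2\tau r,\qquad h_1-h_2=2\tau n+4\mu .$$

Since $\mu=\tau\psi$, the equations of state separate:

$$1+px_i^2-\phi_i^2=\tau(x_i+2\psi_i),\qquad q_i=x_i\phi_i. \tag{10}$$

The thermodynamic potentials separate as well. For $U=M-\psi N=M-n\mu$, equations (7) and (8) give

$$2U=r+\tfrac13p(r^3+3n^2r)+r(\phi_e^2+\phi_m^2)-2n\phi_e\phi_m .$$

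For $r\ne|n|$ it follows that

$$\boxed{\;U=\frac12\sum_i M_{\rm RN}(x_i,q_i),\qquad S_+=\frac12\sum_i\pi x_i^2,\qquad V=\frac12\sum_i\frac{4\pi}{3}x_i^3\;} \tag{11}$$

where

$$M_{\rm RN}(x,q)=\frac12\left(x+\frac{x^3}{l^2}+\frac{q^2}{x}\right)$$

is the mass of an RN-AdS black hole of radius $x$ and charge $q$. The Noether charge entropy is

$$S_{\mathcal N}=\frac12\sum_i\pi\,(x_i^2+4\psi_ix_i). \tag{12}$$

Conversely, any solution of (10) with $x_1+x_2>0$ determines $r,n,e,b$, and then $M$ through $f=0$. Reversing the steps above shows that this black hole has the prescribed $T$, $\psi$, $Q_e$ and $Q_m$.

As a check, differentiating (11) and using (10) gives

$$dU=TdS_++\mu\,dn+VdP+\phi_e\,dQ_e+\phi_m\,dQ_m, \tag{13}$$

which is the first law in the form used in [7].

## IV. Cases 2 and 3: Horizon Electric Charge and Constrained Thermodynamics

In Case 2 the charges are $Q_e=e+2n\phi_m$ and $Q_m=b$, and $N_+$ is lowered by $16\pi n^2\phi_e\phi_m$ [5, 6]. Hence

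$$Q_e=r\phi_e+n\phi_m,\qquad Q_m=r\phi_m+n\phi_e,\qquad \mu=prn-\tfrac12\tau n-\phi_e\phi_m .$$

These are (5) and (7) with the signs of $Q_m$ and $\phi_m$ reversed.

In Case 3 the gauge potential vanishes on the horizon. This is the slice $Q_m=0$ of Case 1, on which $q_1=q_2=Q_e$.

All three cases are thus covered by (10)–(12), and we use the language of Case 1 below.

## V. Ensembles and Their Phases

We assume $Q_e^2\neq Q_m^2$, that is $q_1q_2\ne0$, whenever both charges are fixed. As in [6], black holes with $r<|n|$ are called tiny.

To decide which solutions are phases we use the standard off-shell free energy [12], in which $T$ and $\psi$ belong to the reservoir:

$$F=U-TS_+-\psi\tau n=\frac14\left[W_1(x_1)+W_2(x_2)\right], \tag{14}$$

$$W_i(x)=(1-2\tau\psi_i)\,x-\frac{\tau x^2}{2}+\frac{x^3}{l^2}+\frac{q_i^2}{x}.$$

The conditions $W_i'=0$ are exactly (10). At a stationary point, $F$ equals the free energy $G_\psi=M-TS_{\mathcal N}-\psi N$ of [6].

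We call a black hole *stable* if it is a local minimum of $F$ in the variables that fluctuate. The *equilibrium state* is the stable black hole of lowest $F$.

This is the usual notion of thermodynamic stability. By (13), at a stationary point with $F_{rr}\neq 0$,

$$F_{rr}=2\pi r\left(\frac{\partial T}{\partial r}\right)_n,\qquad F_{nn}-\frac{F_{rn}^2}{F_{rr}}=\tau^2\left(\frac{\partial\psi}{\partial N}\right)_T .$$

The Hessian is therefore positive definite precisely when the heat capacity $T(\partial S_+/\partial T)_n$ and the NUT susceptibility are both positive.

The six ensembles of [6] are listed below. Exchanging $Q_e$ and $Q_m$ preserves $q_i^2$, so (e) and (f) are equivalent to (c) and (d).

| Ensemble | Fixed, besides $T$ and $P$ | Treated in |
|---|---|---|
| (a) | both charges, $n$ | Sec. V A |
| (b) | both charges, $\psi$ | Secs. V B 1–5 |
| (c), (e) | one charge, the other potential, $n$ | Refs. [7, 8] |
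| (d), (f) | one charge, the other potential, $\psi$ | Sec. V B 6 |

### A. Fixed $n$

Here the two sectors are coupled only through the constraint $x_1-x_2=2n$. Reversing the signs of $n$ and $Q_m$ exchanges them, so we take $n>0$. The equation of state is

$$\tau r=H(r)\equiv1+p(r^2+n^2)-E(r),\qquad E=\sum_i\frac{q_i^2}{2x_i^2}.$$

#### 1. Three Extremal Black Holes

Define

$$p_t=\frac{Q_e^2+Q_m^2-n^2}{n^4},\qquad p_*=\min_{|r|<n}\frac{E(r)-1}{r^2+n^2},$$

where $p_t/8\pi$ is the threshold pressure of [6].

*There are three extremal black holes if and only if $Q_eQ_m<0$ and $p_*<p<p_t$. Such a positive pressure exists if and only if $Q_eQ_m<0$ and $Q_e^2+Q_m^2>n^2$.*

Extremal black holes are the positive zeros of $H$. On $r>n$ the function $H$ increases from $-\infty$ to $+\infty$, so it has exactly one zero there.

On $(-n,n)$ it tends to $-\infty$ at both ends. Since $x_i^2\le2(r^2+n^2)$, we have $E''\ge3E/(r^2+n^2)$. Wherever $H\le0$ this gives $E''>3p$, and hence $H''<0$. So $H$ has no local minimum with $H\le0$, and the set $I=\{|r|<n:H\ge0\}$ is an interval on which $H$ vanishes only at the endpoints. It is empty for $p<p_*$, a point for $p=p_*$, and has positive length for $p>p_*$.

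Next, $H(0)=n^2(p-p_t)$. If $p\ge p_t$ then $0\in I$, and at most one endpoint is positive. If $p<p_t$ then $I$ lies on one side of the origin. For $0<r<n$,

$$H(r)-H(-r)=-2Q_eQ_m\left[(n-r)^{-2}-(n+r)^{-2}\right],$$

so a nonempty $I$ lies on the positive side exactly when $Q_eQ_m<0$. This proves the first statement.

The function minimized in $p_*$ equals $p_t$ at $r=0$, and has nonzero slope there when $Q_eQ_m\ne0$. In that case $p_*<p_t$, and the second statement follows.

#### 2. Three Critical Points

Let $\lambda_i=|q_i|^{2/5}$.

*There is always exactly one critical point with $r>n$. There are two more, both tiny, if and only if*

$$Q_eQ_m<0\quad\text{and}\quad(\lambda_1+\lambda_2)^3(\lambda_1^2-3\lambda_1\lambda_2+\lambda_2^2)>4n^2. \tag{15}$$

*These two merge when the second inequality is saturated, and there are no others.*

The conditions $\partial_rT=\partial_r^2T=0$ read $H=\tau r$, $H'=\tau$ and $H''=0$. They are equivalent to

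$$p=\frac32\sum_i\frac{q_i^2}{x_i^4},\qquad \tau=\sum_i\frac{q_i^2(3r+x_i)}{x_i^4},$$

$$K(r)\equiv\frac{q_1^2(3r-n)}{x_1^3}+\frac{q_2^2(3r+n)}{x_2^3}=1. \tag{16}$$

Differentiating gives

$$K'=-\frac{6q_1^2x_2}{x_1^4}-\frac{6q_2^2x_1}{x_2^4}.$$

On $r>n$, $K$ decreases from $+\infty$ to $0$. This yields one critical point, which has $\tau>0$.

On $(-n,n)$, $K$ tends to $-\infty$ at both ends, and $K'$ has the sign of the decreasing function $q_1^2|x_2|^5-q_2^2x_1^5$. Thus $K$ has a single maximum, at

$$x_1=\frac{2n\lambda_1}{\lambda_1+\lambda_2},\qquad x_2=-\frac{2n\lambda_2}{\lambda_1+\lambda_2}.$$

Its value there is $(\lambda_1+\lambda_2)^3(\lambda_1^2-3\lambda_1\lambda_2+\lambda_2^2)/4n^2$.

Because $K<0$ for $|r|\le n/3$, any roots of $K=1$ in $(-n,n)$ lie on the same side of the origin as the maximum. That side is positive exactly when $\lambda_1>\lambda_2$, that is $Q_eQ_m<0$. The roots then exceed $n/3$, which makes $\tau>0$. This establishes (15).

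For $Q_m=0$, expanding (16) gives $r_c=\sqrt6\,|Q_e|\,(1+7n^2/12Q_e^2+\dots)$, in agreement with [5].

### B. Fixed $\psi$

Now $x_1$ and $x_2$ vary independently. Reversing the signs of $\psi$ and $Q_m$ exchanges the sectors, so in Secs. 1–5 we take $\psi\ge0$.

#### 1. Instability of Tiny Black Holes

For $x<0$,

$$W_i''=2px-\tau+2q_i^2/x^3<0 .$$

A tiny black hole has one negative $x_i$, so it is never stable. Every stable black hole therefore has $r>|n|$, and then $M>0$ by (1).

On $x>0$, $W_i$ tends to $+\infty$ at both ends, locally uniformly in the parameters. Its minimum is attained, and the minimum value is continuous.

*An equilibrium black hole exists for every $T,P>0$, and its free energy is continuous. In particular there are no zeroth order transitions.*

#### 2. Coexistence Curves

Set $\sigma=\pi l^2T$. Expanding the square verifies, for either sign $\epsilon=\pm1$, that

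$$W_i(x)=\frac{(x^2-\sigma x+\epsilon|q_i|l)^2}{l^2x}+\frac{2\epsilon\sigma|q_i|}{l}+\delta_i^\epsilon\,x, \tag{17}$$

$$l^2\delta_i^\epsilon=l^2-2\epsilon|q_i|l-\sigma^2-8\psi_i\sigma .$$

Let $w$ be the minimum of $W_i$ on $x>0$. Suppose it is attained at two points $a_-<a_+$, or at one degenerate point $a_-=a_+$. Then the quartic $x(W_i-w)$ must equal $(x-a_-)^2(x-a_+)^2/l^2$. Comparing coefficients gives $a_-+a_+=\sigma$, $a_-a_+=|q_i|l$ and $\delta_i^+=0$. That is,

$$\sigma^2+8\psi_i\sigma=l^2-2|q_i|l,\qquad \sigma^2\ge4|q_i|l, \tag{18}$$

$$a_\pm=\tfrac12\left(\sigma\pm\sqrt{\sigma^2-4|q_i|l}\right). \tag{19}$$

Conversely, when (18) holds, (17) with $\epsilon=1$ shows that $a_\pm$ are the minimizers. Everywhere else the minimizer is unique and nondegenerate, and so it is analytic in $T$ and $P$.

Let $\sigma_0=2\sqrt{|q_i|l}$. The two roots of the quadratic in (18) have product $2|q_i|l-l^2<\sigma_0^2$, so the smaller one never reaches $\sigma_0$. Hence (18) has a solution exactly when $\sigma_0^2+8\psi_i\sigma_0\le l^2-2|q_i|l$, and that solution is the larger root.

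*The equilibrium state is unique and analytic except on the two curves*

$$\boxed{\;T_i(l)=\frac{\sqrt{l^2-2|q_i|l+16\psi^2}-4\psi_i}{\pi l^2}\;} \tag{20}$$

*each of which extends over the pressures satisfying*

$$6y_i^2+\frac{16\psi_i}{|q_i|}\,y_i^3\le1,\qquad y_i=\sqrt{|q_i|/l}\,. \tag{21}$$

Suppose the inequality is strict. As $T$ rises through $T_i$, $\delta_i^+$ changes from positive to negative, so by (17) the radius $x_i$ jumps from $a_-$ to $a_+$. By (12) the entropy jumps by

$$\Delta S_{\mathcal N}=\frac\pi2(a_+-a_-)\sqrt{l^2-2|q_i|l+16\psi^2}>0,$$

and the transition is first order. At $\psi=0$, (20) reduces to the known RN-AdS coexistence curve [13] for charge $q_i$.

#### 3. Critical Points

The critical points are where (21) is saturated. There $x_i=\sqrt{|q_i|l}$ and $T=2\sqrt{|q_i|l}/\pi l^2$.

In sector 1 the left side of (21) increases with $y_1$. This gives one critical point, with a first order transition at all lower pressures.

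In sector 2, for $\psi>0$, the left side rises to a single maximum $q_2^2/8\psi^2$ and then falls to $-\infty$. The possibilities are as follows.

| Range of $\psi$ | Total critical points | First order transition in sector 2 |
|---|---|---|
| $0<8\psi^2<(Q_e+Q_m)^2$ | 3 | at low and high pressure, with a gap between |
| $8\psi^2=(Q_e+Q_m)^2$ | 2 | at every pressure except one |
| $8\psi^2>(Q_e+Q_m)^2$ | 1 | at every pressure |

For $\psi=0$ each sector has one critical point, at $l=6|q_i|$.

#### 4. The Quadruple Point

The equilibrium states are the pairs of minimizers of $W_1$ and $W_2$. Their number is 1, 2 or 4, so there is never a point at which exactly three coexist.

Let $Q_>$ and $Q_<$ be the larger and smaller of $|Q_e|$ and $|Q_m|$. For $\psi>0$ put $t=Q_</4\psi$.

*A quadruple point exists if and only if*

$$Q_eQ_m>0\quad\text{and}\quad\frac{2(Q_>+Q_<)}{3Q_>+2Q_<}<t^2<1. \tag{22}$$

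*It is then unique, and lies at*

$$l=\frac{2Q_>}{1-t^2},\qquad T=\frac{t}{\pi l}. \tag{23}$$

Four states coexist exactly when (18) holds with strict inequality in both sectors. The difference and sum of the two equations are

$$\frac\sigma l=\frac{|q_2|-|q_1|}{8\psi},\qquad \sigma^2=l^2-(|q_1|+|q_2|)\,l .$$

Positive $\sigma$ requires $Q_eQ_m>0$, in which case $|q_{1,2}|=Q_>\mp Q_<$. The equations then give (23), and $l>0$ requires $t<1$. The stronger of the two inequalities in (18) is $t^2l>4(Q_>+Q_<)$, which is the lower bound in (22).

The Jacobian of $(l\delta_1^+,l\delta_2^+)$ with respect to $(l,\sigma/l)$ at this point is $16\psi(1-t^2)\ne0$. The curves therefore cross transversally, and four open regions of the $(P,T)$ plane meet there.

As an example, take $Q_e=19$, $Q_m=18$ and $\psi=5$. Then $t=9/10$, $l=200$ and $T=9/(2000\pi)$. By (19) the four coexisting black holes are

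$$r_+=90+5\left(s_1\sqrt{79}+s_2\sqrt7\right),\qquad n=5\left(s_1\sqrt{79}-s_2\sqrt7\right),\qquad s_1,s_2=\pm1 .$$

Equality of four free energies normally imposes three conditions, which cannot be met by adjusting only $P$ and $T$. Here the free energies of the four branches obey $G_{++}+G_{--}=G_{+-}+G_{-+}$ identically, by (14). One condition is redundant, which explains why (22) is an open set.

The case $Q_m=0$ is also instructive. At $\psi=0$ the two curves coincide. Along the whole RN-AdS transition line, the small and large black holes then coexist with two NUT charged ones, which have $r_+=\sigma/2$ and $n=\pm(a_+-a_-)/2$. For $\psi>0$ the line splits in two, with $T_2-T_1=8\psi/\pi l^2$, and one of these NUT charged phases fills the region between.

#### 5. Comparison with Earlier Plots

For this ensemble, Ref. [6] describes zeroth order transitions and a minimum temperature below which no black hole exists. It also reports that at $\psi=0$ a nonzero $Q_m$ fractures the free energy curve and removes the transition.

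These features do not occur for the equilibrium state once all solutions of (10) are included. Stable black holes exist at every temperature. At $\psi=0$, with $Q_eQ_m\ne0$ and $l>6(|Q_e|+|Q_m|)$, there are two first order transitions.

We stress that an unstable tiny solution can have lower free energy than the equilibrium state. On $x<0$, $W_i$ has a single stationary point $x_0$, which is its maximum there. Consider (17) with $\epsilon=-1$:

- If $\delta_i^->0$, then $W_i$ is below $-2\sigma|q_i|/l$ for all $x<0$ and above it for all $x>0$. Hence $W_i(x_0)<w$.
- If $\delta_i^-<0$, evaluating $W_i$ at the two zeros of the square gives $W_i(x_0)>w$.

The crossing therefore occurs on (20) with $|q_i|$ replaced by $-|q_i|$.

We do not count this crossing as a phase transition, since the tiny solution is a saddle of $F$. Admitting such saddles would eliminate even the ordinary RN-AdS transition. Indeed, on its coexistence line ($\psi=Q_m=0$) we have $\delta_i^->0$, and $x_0$ solves $3x^2-\sigma x-|Q_e|l=0$. Thus $|x_0|<a_+$, and the pair $(a_+,x_0)$ is a tiny solution of lower free energy.

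#### 6. Fixed Electrostatic Potential

We finally fix $\phi=\phi_e$ and $Q=Q_m$, with $\psi$ of either sign. This is the ensemble in which [6] found zig-zags and double swallowtails. The off-shell free energy is $F-\phi Q_e$, a function of $(x_1,x_2,Q_e)$. The fluctuating charge couples the sectors, but the splitting still limits the number of phases.

*At most two black holes are stable for given $T,P,\phi,Q,\psi$, and this bound is attained. Hence there are no triple or quadruple points.*

For variations $\xi_i=\delta x_i$ and $\eta=\delta Q_e$, four times the Hessian is

$$\sum_i\left[(2px_i-\tau)\,\xi_i^2+\frac2{x_i}(\eta-\phi_i\xi_i)^2\right].$$

As before, stability requires $x_1,x_2>0$. Choosing a nonzero variation with $\eta=\phi_1\xi_1=\phi_2\xi_2$ shows that $x_i\ge\tau/2p$ for at least one $i$. Therefore

$$z\equiv r-\tau/4p>0 .$$

The free energy is a convex quadratic in $Q_e$. Minimizing over $Q_e$ leaves a function $\tilde F(r,n)$ given by

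$$2\tilde F=C(r)+\frac{Q^2}{r}+\frac{Dn^2}{2r}-\frac{2Ln}{r},$$

where

$$C=(1-\phi^2)r-\tfrac12\tau r^2+\tfrac13pr^3,\qquad D=2pr^2-\tau r+2\phi^2,\qquad L=\tau\psi r-Q\phi .$$

At a local minimum $D\geq0$. If $D=0$, then $L=0$ and $\tilde F$ is constant in $n$, so all nearby values of $n$ would also give local minima. This is impossible, since $\partial_r\tilde F$ is then a quadratic in $n$ with leading coefficient $D'/4r>0$.

Thus $D>0$ and $n=2L/D$. Distinct stable black holes give distinct local minima of

$$\mathcal F=C+\frac{R}{D},\qquad R=\frac{Q^2D-2L^2}{r},$$

on the interval $J=\{z>0,\ D>0\}$. Here $R$ is a polynomial of degree at most one, and $D=2p(z^2-c)$ for a constant $c$. Three minima would give $\mathcal F'$ five distinct zeros in $J$. We exclude this for each sign of $c$.

Suppose first that $c\ge0$. Then $\mathcal F$ is a cubic plus a linear combination of $(z\mp\sqrt c)^{-1}$, or of $z^{-1}$ and $z^{-2}$ if $c=0$. Its fourth derivative has at most one zero in $J$ unless it vanishes identically. Rolle's theorem requires two zeros, so $\mathcal F$ would be a cubic, which is a contradiction.

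Suppose instead that $c=-d^2$ with $d>0$. Then $(z^2+d^2)^2\mathcal F'$ is a real sextic. If it has positive zeros $z_1,\dots,z_5$, its last zero $z_6$ is real. Being the derivative of a rational function, $\mathcal F'$ has zero residue at $z=id$, which says

$$\sum_{j=1}^6\frac{id}{id-z_j}=1 .$$

Put $u_j=d^2/(z_j^2+d^2)$ and $\gamma(u)=\sqrt{u(1-u)}$. The real and imaginary parts are

$$\sum_ju_j=1,\qquad\sum_j\operatorname{sgn}(z_j)\,\gamma(u_j)=0 .$$

They imply

$$\sum_{j\le5}\gamma(u_j)=\gamma(u_6)=\gamma(u_1+\dots+u_5).$$

But $\gamma(u)/u$ is strictly decreasing, so the left side is strictly larger than the right. This contradiction proves the bound.

To see that it is attained, take $p=2/3$, $\tau=4/3$ and $\psi=-1/8$, and measure $q_i$ and $\phi_i$ in units of $\sqrt{2/3}$. Then (10) has the solutions

$$x_1=1+v,\quad \phi_1=\sqrt{1+v^2}\quad(v>-1),\qquad x_2=1+\phi_2,\quad \phi_2>0 .$$

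On these, both $W_i''$ are positive and $q_1$ increases with $v$. Such a solution is stable wherever $\phi_e$ increases with $Q_e$ at fixed $Q_m$. Fixing $q_2-q_1=1/2$, we find

$$2\frac{d\phi_e}{dQ_e}=\frac{v}{1+v+2v^2}+\frac1{\sqrt{1+4q_2}} .$$

This tends to $1/\sqrt3-1/2>0$ as $v\to-1$, and equals $2/\sqrt{17}-6/11<0$ at $v=-3/4$. Also $\phi_e\to\infty$ as $v\to\infty$. A regular value just below the first local maximum of $\phi_e$ is therefore crossed twice with positive slope, giving two stable black holes.

## VI. Concluding Remarks

We have shown that, in all three scenarios of [6], the dyonic Taub-NUT-AdS black hole is thermodynamically a pair of RN-AdS black holes. Fixing $n$ holds their radii a fixed distance apart, whereas fixing $\psi$ and the charges makes them independent. This gives the coexistence curves (20), the number of critical points, and the quadruple point (22)–(23).

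The splitting does not select one entropy over the other. The four coexisting black holes share the same $\mu=4\pi T\psi$. They therefore also coexist in the area entropy description (13), provided $n$ is allowed to fluctuate at fixed $\mu$.

Our notion of stability is thermodynamic and refers to fluctuations within this family of solutions. We have not analysed the degenerate fixed charges $Q_e=\pm Q_m$. At fixed electrostatic potential we have obtained a sharp bound on the number of phases, but not the coexistence curve. It would be interesting to find a geometric origin for (11), and to learn whether a version of it survives when rotation is included.
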